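\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}^{n\times n}}

\begin{document}

\title{On a matrix inequality of Chen: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's inequality, which bounds the measures of $n$ sets of real $n\times n$ matrices by the largest determinant in their sum. The proof uses only Fubini's theorem and the linearity of the determinant in each row, and it gives the explicit constant $2^n$. In particular it needs no convexity, ellipsoids or rearrangement.
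\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and Preliminaries}

We write $|\cdot|$ both for Lebesgue measure and for the absolute value of a number. The space $\M$ of real $n\times n$ matrices is identified with $\R^{n^2}$ by listing the entries row by row, each row from left to right. The determinant of the matrix with \emph{rows} $u_1,\dots,u_n$ is written $\det(u_1,\dots,u_n)$. For $E_1,\dots,E_n\subset\M$ put
\[
s(E_1,\dots,E_n)=\sup_{\substack{A_j\in E_j\\ j=1,\dots,n}}|\det(A_1+\dots+A_n)|,
\]
with $\sup\emptyset=0$. This quantity does not depend on the order of the sets.

For a nonempty compact set $E\subset\R^N$ and $1\le k\le N$, define the $k$-th \emph{width} of $E$ by
\begin{equation}\label{width}
w_k(E)=\max\{|x_k-y_k| : x,y\in E,\ x_i=y_i\text{ for all } i<k\}.
\end{equation}
The maximum is attained, since the admissible pairs $(x,y)$ form a nonempty compact set. When $E\subset\M$, we write $w_{r,c}(E)$ for the width belonging to the entry in row $r$ and column $c$.

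\subsection{The inequalities of Christ, Chen and Gressman}

In his work on the Hausdorff--Young inequality, Christ \cite[Sublemma 14.1]{Christ} showed that a compact convex set $E=-E$ in $\M$ contains a matrix with $|\det A|\ge c_n|E|^{1/n}$, where $c_n>0$. For a general measurable set he obtained such a matrix as a bounded integer combination of elements of $E$ \cite[Lemma 13.2]{Christ}. Chen \cite[Main Theorem]{Chen} strengthened both results to
\begin{equation}\label{chen}
\prod_{j=1}^n|E_j|^{1/n^2}\le \mathcal C_n\, s(E_1,\dots,E_n)
\end{equation}
for measurable sets $E_j\subset\M$ of finite measure, with an unspecified constant $\mathcal C_n$.

The proof in \cite{Chen} slices the sets column by column. At each stage it takes the convex hull of a slice, applies John's theorem, rotates, and symmetrises by a rearrangement inequality derived from the Brunn--Minkowski inequality. It ends with an application of the multilinear determinant estimate of Gressman \cite{G1}.

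Later, Gressman \cite[Example 2]{G2} proved the related inequality
\begin{equation}\label{gress}
|E|^{1/n}\le C_n\sup_{A,A'\in E}|\det(A-A')|
\end{equation}
for a single Borel set $E\subset\M$. He deduced it from a general theory of nonconcentration inequalities and weighted Hausdorff measures for polynomials.

\subsection{Our Results}

We prove \eqref{chen} directly, with an explicit constant.

\begin{maintheorem}
For all $n\ge1$ and all measurable sets $E_1,\dots,E_n\subset\M$ of finite measure,
\[
\prod_{j=1}^n|E_j|^{1/n^2}\le 2^n\sup_{\substack{A_j\in E_j\\ j=1,\dots,n}}|\det(A_1+\dots+A_n)|.
\]
\end{maintheorem}

The two corollaries in \cite{Chen} therefore also hold with explicit constants.

\begin{corA}
If $E\subset\M$ is measurable with finite measure and $\lambda_1,\dots,\lambda_n\in\R$, then
\[
|\lambda_1\cdots\lambda_n|\,|E|^{1/n}\le 2^n\sup_{A_1,\dots,A_n\in E}|\det(\lambda_1A_1+\dots+\lambda_nA_n)|.
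\]
\end{corA}

\begin{corB}
If $E\subset\M$ is compact and convex, then
\[
|E|^{1/n}\le(2n)^n\sup_{A\in E}|\det A|.
\]
\end{corB}

The proof has three steps. The measure of a set is at most the product of its widths (Lemma \ref{fubini}). A product of $n$ widths, one from each set and taken in distinct rows and distinct columns, is the absolute value of a triangular determinant, and so is at most $2^ns(E_1,\dots,E_n)$ (Lemma \ref{key}). Multiplying $n^2$ of these bounds uses every width exactly once (Section \ref{matrix}).

\medskip
\noindent\textbf{Remarks.}

1. Several of the ideas come from earlier work. Slicing the sets, giving each set its own column (for us, its own row), and averaging over such assignments are from \cite{Chen}. Taking $n$ successive differences of the determinant is the classical polarisation, which Christ uses in \cite[Section 14]{Christ}. The closest precedent for Lemma \ref{key} is the computation of the determinantal measure in \cite{G2}. There the entries are ordered lexicographically, and the determinant is differentiated along a triangular system of directions obtained from a QR decomposition. Lemma \ref{fubini} is folklore; for successive chords of convex bodies compare \cite{Macbeath}.

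2. The point of the present proof is that the triangular directions can be taken to be differences of actual points of the sets $E_j$. A finite difference of the determinant in these directions is then bounded by $2^ns(E_1,\dots,E_n)$ at once, and the sets never have to be replaced by more regular ones. No result of the papers cited is used. We do not reprove the two-matrix inequality \eqref{gress}.

\section{Determinant inequalities}

We first bound the measure of a set by its widths.

\begin{lemma}\label{fubini}
Every nonempty compact set $E\subset\R^N$ satisfies
\[
|E|\le w_1(E)\cdots w_N(E).
\]
\end{lemma}

\begin{proof}
Let $P_k\subset\R^k$ be the projection of $E$ onto the first $k$ coordinates, a compact set. By \eqref{width}, each fibre of the projection $P_k\to P_{k-1}$ has diameter at most $w_k(E)$, and hence length at most $w_k(E)$. Fubini's theorem gives $|P_k|\le w_k(E)|P_{k-1}|$ for $1\le k\le N$, where $|P_0|=1$. Since $P_N=E$, the lemma follows.
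\end{proof}

Next we bound the widths by determinants.

\begin{lemma}\label{key}
Let $E_1,\dots,E_n\subset\M$ be nonempty and compact, and let $\rho,\sigma$ be permutations of $\{1,\dots,n\}$. Then
\[
\prod_{j=1}^n w_{\rho(j),\sigma(j)}(E_j)\le 2^n s(E_1,\dots,E_n).
\]
\end{lemma}

\begin{proof}
After renumbering the sets we may assume that $\rho(j)=j$. Choose $B_j$ and $B_j+X_j$ in $E_j$ attaining the maximum that defines $w_{j,\sigma(j)}(E_j)$, and let $u_j$ be the $j$-th row of $X_j$. Then the first $j-1$ rows of $X_j$ vanish, and $u_j$ begins with $\sigma(j)-1$ zeros followed by $\pm w_{j,\sigma(j)}(E_j)$. Listed in order of increasing $\sigma(j)$, the rows $u_j$ form an upper triangular matrix. Thus
\begin{equation}\label{tri}
|\det(u_1,\dots,u_n)|=\prod_{j=1}^n w_{j,\sigma(j)}(E_j).
\end{equation}

For a matrix $M$ with rows $m_1,\dots,m_n$ and for $0\le k\le n$, set
\[
f_k(M)=\det(m_1,\dots,m_k,u_{k+1},\dots,u_n).
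\]
Adding $X_k$ to $M$ leaves $m_1,\dots,m_{k-1}$ unchanged and adds $u_k$ to $m_k$, while $f_k$ ignores the later rows of $M$. By linearity in the $k$-th row,
\[
f_{k-1}(M)=f_k(M+X_k)-f_k(M).
\]
Start from $f_0(B)$, where $B=B_1+\dots+B_n$, and apply this identity for $k=1,\dots,n$ in turn. Since $f_n=\det$, we obtain
\begin{equation}\label{diff}
\det(u_1,\dots,u_n)=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-\#J}\det\Big(B+\sum_{j\in J}X_j\Big).
\end{equation}
Each of the $2^n$ matrices on the right lies in $E_1+\dots+E_n$. Together with \eqref{tri}, this proves the lemma.
\end{proof}

\section{Matrix inequalities}\label{matrix}

We can now prove the Main Theorem.

\begin{theorem}\label{main}
Let $E_1,\dots,E_n\subset\M$ be measurable sets of finite measure, and let $s=s(E_1,\dots,E_n)$. Then
\[
\prod_{j=1}^n|E_j|\le(2^ns)^{n^2}.
\]
\end{theorem}

\begin{proof}
We may assume that every $E_j$ has positive measure. Passing to subsets does not increase $s$, so by inner regularity we may also assume that every $E_j$ is compact.

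Read row and column indices modulo $n$. For fixed $j$, the pair $(j+a,j+b)$ runs once through all positions of the matrix as $a,b$ run through $1,\dots,n$. For fixed $a$ and $b$, the maps $j\mapsto j+a$ and $j\mapsto j+b$ are permutations. Hence Lemma \ref{fubini}, followed by Lemma \ref{key}, gives
\[
\prod_{j=1}^n|E_j|\le\prod_{a,b=1}^n\ \prod_{j=1}^n w_{j+a,\,j+b}(E_j)\le(2^ns)^{n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries A and B]
For Corollary A take $E_j=\lambda_jE$ in the Main Theorem, and note that $|\lambda_jE|^{1/n^2}=|\lambda_j|\,|E|^{1/n^2}$. For Corollary B take every $\lambda_j=1/n$ in Corollary A; by convexity, $(A_1+\dots+A_n)/n\in E$.
\end{proof}

\begin{remark}
Let $T_0\in E$. Applying Corollary A to $E-T_0$ with every $\lambda_j=1$ gives
\[
|E|^{1/n}\le 2^n\sup_{T_1,\dots,T_n\in E}|\det(T_1+\dots+T_n-nT_0)|.
\]
This is an explicit form of \cite[Lemma 13.2]{Christ}, in which the integer coefficients are required to sum to zero.
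\end{remark}

\begin{remark}
The constant $2^n$ is best possible for $n=1$, as $E_1=[-1,1]$ shows. We make no such claim for $n\ge2$, where the best constant was asked for in \cite{Chen}.

The same proof does give the best constant over a non-archimedean local field, with its normalised absolute value and with the Haar measure giving the ring of integers $\mathcal O$ measure $1$. A subset of the field of diameter $w$ has measure at most $w$, so Lemma \ref{fubini} is unchanged. The ultrametric inequality, applied to \eqref{diff}, replaces $2^n$ by $1$. Thus \eqref{chen} holds with constant $1$ for every $n$, with equality when each $E_j$ is the set of matrices with entries in $\mathcal O$.
\end{remark}

\end{document}
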